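\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Truncated Moment Problem on $\N$\\ by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Infusino, Kuna, Lebowitz and Speer
which decides whether $n$ real numbers are the first $n$ moments of a
probability measure on the nonnegative integers. The measure is written down
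directly: its atoms are roots of a minimizing polynomial, its weights come from
Lagrange interpolation, and minimality makes the weights nonnegative. The proof
takes about a page and uses no result from convex geometry or moment theory.
We also recover the inductive form of the criterion, a recursion for computing
it, and its extension to semi-bounded discrete subsets of $\R$.
\end{abstract}

{\small
\noindent\textbf{Keywords:} truncated moment problem; realizability;
interpolatory quadrature

\noindent\textbf{Mathematics Subject Classification:} 44A60, 41A55
}

\section{Introduction}\label{intro}

Which vectors $m=(m_1,\ldots,m_n)\in\R^n$ are \emph{realizable} on
$\N=\{0,1,2,\ldots\}$, in the sense that some probability measure $\mu$ on $\N$
has $E_\mu[X^k]=m_k$ for $1\le k\le n$? Infusino, Kuna, Lebowitz and Speer
\cite{IKLS} answered this question for every $n$, and our purpose is to give a
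simpler proof of their answer. Throughout, $X$ is the identity random variable,
$m_0=1$, and $m^{(j)}=(m_1,\ldots,m_j)$.

For measures on a half-line, realizability is decided by Hankel matrices
\cite{CF}. For measures on a finite set, the realizable vectors form a cyclic
polytope, whose facets are given by Gale's evenness condition \cite{Gale}; the
associated linear programs were studied by Pr\'ekopa \cite{Pre}. Infinite
discrete sets, with a point at infinity adjoined, are treated in
\cite[Chap.~VII]{KS}. On an arbitrary closed subset of $\R$, a functional which
is strictly positive on \emph{all} nonzero nonnegative polynomials of the
relevant degrees has a representing measure; see \cite[Theorem~3.1]{NZ} and the
references there.

The criterion of \cite{IKLS} tests only polynomials with distinct integer roots,
and it covers the degenerate cases. It has two forms: an infinite list of
conditions (Theorem~3.1 there), and an inductive test which needs a single
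polynomial in each degree (Theorem~4.4 there). These are Theorems~\ref{main}
and~\ref{inductive} below.

The original proof reduces the problem to $\{0,\ldots,N\}$ by Tchakaloff's
theorem, determines the facets of the resulting polytope, and then shows that
one value of $N$ satisfies all the facet inequalities involving $N$. The last
step is the long one. It requires a hierarchy of thresholds for the roots and
estimates of their symmetric functions. The recent solution of the problem on
$\mathbb Z$ by Infusino and Onnis \cite{IO} follows the same plan.

Here none of these three steps occurs. In the nondegenerate case we realize $n$
moments by minimizing over test polynomials of degree $n+1$, one degree higher
than the data, and interpolating at the roots of a minimizer. Up to a positive
factor, each interpolation weight is either a quantity assumed to be nonnegative
or the cost of moving one root of the minimizer.

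Several ingredients have earlier sources. The exchange of a root is the pivot
step of the dual simplex method, which Pr\'ekopa \cite{Pre} used to compute
moment bounds on finite sets; we use it to prove that a measure exists. The test
polynomials in the proof of Theorem~\ref{tools}(a) come from
\cite[Appendix~B]{IKLS}. The distinction between small and large roots in
Theorem~\ref{tools}(b) comes from \cite[Section~3.1]{IKLS}, with a subsequence
now taking the place of the thresholds.

Section~\ref{onN} contains the complete proof of the criterion, and
Section~\ref{finite} deduces the inductive form. The last two sections are
supplements: Section~\ref{compute} gives a short derivation of a version of the
recursion of \cite{IKLS}, and Section~\ref{general} treats other discrete sets.
We do not revisit the further results of \cite{IKLS} on irredundancy, on
sufficient conditions in matrix form, or on single closed formulas for $n=4,5$.

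\section{Realizability on $\N$}\label{onN}

Let $L$ be the linear functional with $L(x^j)=m_j$. It is convenient to define
$L$ on all polynomials, so we give the numbers $m_j$, $j>n$, arbitrary values. If
a finitely supported $\mu$ realizes $m^{(k-1)}$, then
\begin{equation}\label{top}
 L(G)-E_\mu[G(X)]=m_k-E_\mu[X^k]
 \quad\text{for every monic $G$ of degree $k$,}
\end{equation}
because $G-x^k$ has degree less than $k$.

Call a polynomial \emph{nonnegative} if it is nonnegative at each point of $\N$.
Let $\cP_k$ consist of the monic nonnegative polynomials of degree $k$ with $k$
distinct roots in $\N$; thus $\cP_0=\{1\}$ and $\cP_1=\{x\}$. Put
$T_a=(x-a)(x-a-1)$, which is nonnegative for $a\in\N$. There are two evident
ways to raise the degree of $Q\in\cP_k$:
\begin{itemize}
\item if $c$ is the least point of $\N$ with $Q(c)\ne0$, then
 $Q^+:=(x-c)Q$ belongs to $\cP_{k+1}$;
\item if $a\in\N$ exceeds all roots of $Q$, then $T_aQ$ belongs to $\cP_{k+2}$.
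\end{itemize}
In particular, no $\cP_k$ is empty.

If $\mu$ realizes $m^{(n)}$, then clearly
\begin{equation}\label{A}
 L(P)\ge0\quad\text{for all }P\in\cP_n\cup\cP_{n-1}.
\end{equation}
Equality for some $P$ forces $\mu$ to be carried by the roots of $P$, so that
also
\begin{equation}\label{B}
 L(xP)=0\quad\text{whenever }P\in\cP_{n-1}\text{ and }L(P)=0.
\end{equation}

\begin{theorem}\label{main}
For every $n\ge1$, the vector $m^{(n)}$ is realizable on $\N$ if and only if
\eqref{A} and \eqref{B} hold.
\end{theorem}

We deduce this from three facts, which are proved in Section~\ref{toolsproof}.

\begin{theorem}\label{tools} Let $k\ge1$.

\smallskip\noindent
(a) If $L\ge0$ on $\cP_k$ and $L>0$ on $\cP_{k-1}$, then $L>0$ on $\cP_j$ for
all $j<k$.

\smallskip\noindent
(b) If $L>0$ on $\cP_j$ for all $j\le k-2$, then
$\{P\in\cP_k\mid L(P)\le C\}$ is finite for every $C\in\R$. In particular, $L$
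attains a minimum on $\cP_k$.

\smallskip\noindent
(c) If $L\ge0$ on $\cP_{k-1}$ and $P$ minimizes $L$ on $\cP_k$, then
$m^{(k-1)}$ is realized by a probability measure carried by the roots of $P$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Only sufficiency remains, so assume \eqref{A} and \eqref{B}.

If $L>0$ on $\cP_{n-1}$, then $L>0$ on $\cP_j$ for all $j\le n-1$ by (a). Hence
$L$ has a minimizer on $\cP_{n+1}$ by (b), and $m^{(n)}$ is realizable by (c).

Otherwise $L(Q)=0$ for some $Q\in\cP_{n-1}$. Then $L(Q^+)=0$ by \eqref{B}, so
$Q^+$ minimizes $L$ on $\cP_n$. By (c), a measure carried by the roots of $Q^+$
realizes $m^{(n-1)}$. By \eqref{top} with $G=Q^+$, its $n$th moment is $m_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{tools}}\label{toolsproof}

(a) By downward induction it suffices to treat $j=k-2$. Let $Q\in\cP_{k-2}$ and
write $Q^+=(x-c)Q$. For all large integers $s$,
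\begin{equation}\label{descent}
 0\le L(T_{c+s}Q)=L\bigl((x-c)^2Q\bigr)-(2s+1)L(Q^+)+s(s+1)L(Q).
\end{equation}
Since $L(Q^+)>0$, the right side would tend to $-\infty$ if $L(Q)\le0$.

\medskip\noindent
(b) Suppose that $L(P)\le C$ along an infinite sequence of distinct
$P\in\cP_k$, with roots $\alpha_1<\cdots<\alpha_k$. Passing to a subsequence, we
may assume that for some $j<k$ the roots $\alpha_1,\ldots,\alpha_j$ are constant
and the others tend to infinity. With $Q=\prod_{i\le j}(x-\alpha_i)$ we then
have, coefficient by coefficient,
\[
 \frac{P}{\alpha_{j+1}\cdots\alpha_k}
 =Q\prod_{i>j}\Bigl(\frac{x}{\alpha_i}-1\Bigr)\longrightarrow(-1)^{k-j}Q .
\]
The limit is nonnegative and $Q$ is monic, so $k-j$ is even and $Q\in\cP_j$.
Thus $j\le k-2$ and $L(P)/(\alpha_{j+1}\cdots\alpha_k)\to L(Q)>0$. This gives
$L(P)\to\infty$, a contradiction.

\medskip\noindent
(c) For each root $a$ of $P$ put $R_a=P/(x-a)$. By Lagrange's formula, every $f$
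of degree less than $k$ equals $\sum_a f(a)R_a/R_a(a)$, and so
\[
 L(f)=\sum_a w_af(a),\qquad\text{where}\quad w_a=\frac{L(R_a)}{R_a(a)} .
\]
Taking $f=1$ gives $\sum_aw_a=1$. Hence $\sum_aw_a\delta_a$ is the required
measure, provided that every $w_a\ge0$.

Fix $a$ and write $R=R_a$. If $R$ is nonnegative, then $R\in\cP_{k-1}$ and
$w_a\ge0$ by hypothesis. Suppose that it is not. On $\N$ we have $R\le0$ to the
left of $a$ and $R\ge0$ to the right of $a$. So there is a last point $b\in\N$
with $R(b)<0$, and it precedes the first point $b'\in\N$ with $R(b')>0$. It
follows that both $(x-b)R$ and $(x-b')R$ belong to $\cP_k$. Choose
$t\in\{b,b'\}$ with $t\ne a$, and put $\widetilde P=(x-t)R$. Then
$\widetilde P-P=(a-t)R$, and $\widetilde P(a)=(a-t)R(a)$ is nonzero, hence
positive. By the minimality of $P$,
\[
 w_a=\frac{L(\widetilde P)-L(P)}{\widetilde P(a)}\ge0 .
\]
This completes the proof. \qed

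\section{One realizability condition in each degree}\label{finite}

We next replace the infinite list \eqref{A}, \eqref{B} by a test which examines
the moments one at a time. The terminology is that of \cite{IKLS}.

\begin{definition}
A realizable vector $m^{(n)}$ is \emph{I-realizable} if $L>0$ on
$\cP_n\cup\cP_{n-1}$, and \emph{B-realizable} otherwise.
\end{definition}

By Theorem~\ref{tools}(a), I-realizability of $m^{(n)}$ implies that $L>0$ on
$\cP_j$ for all $j\le n$.

\begin{theorem}\label{inductive}
(a) The vector $(m_1)$ is I-realizable, B-realizable, or not realizable
according as $m_1$ is positive, zero, or negative.

\smallskip\noindent
Now let $n\ge2$.

\smallskip\noindent
(b) Realizability of $m^{(n)}$ requires that of $m^{(n-1)}$.

\smallskip\noindent
(c) Let $m^{(n-1)}$ be I-realizable. Then $L$ has a minimizer $P_n^{(m)}$ on
$\cP_n$, and $m^{(n)}$ is I-realizable, B-realizable, or not realizable according
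as $L(P_n^{(m)})$ is positive, zero, or negative.

\smallskip\noindent
(d) Let $m^{(n-1)}$ be B-realizable, and take any $P\in\cP_{n-i}$,
$i\in\{1,2\}$, with $L(P)=0$. Then $m^{(n)}$ is B-realizable if $L(x^iP)=0$, and
is not realizable otherwise.
\end{theorem}

\begin{proof}
Part (a) is the case $n=1$ of Theorem~\ref{main}, and (b) is clear. In (c) we
have $L>0$ on $\cP_j$ for all $j<n$, so the minimizer exists by
Theorem~\ref{tools}(b). Condition \eqref{B} is vacuous and \eqref{A} reduces to
$L(P_n^{(m)})\ge0$, so the claim follows from Theorem~\ref{main} and the
definition.

In (d), every $\mu$ realizing $m^{(n-1)}$ is carried by the roots of $P$. By
\eqref{top} with $G=x^iP$, it realizes $m^{(n)}$ exactly when $L(x^iP)=0$.
I-realizability is excluded by $L(P)=0$.
\end{proof}

The minimizer is in fact optimal in the larger class $\cG_k$ of all monic
nonnegative polynomials of degree $k$.

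\begin{lemma}\label{global}
Under the hypotheses of Theorem~\ref{tools}(c), let $\mu$ be the measure
obtained there. Then $P$ minimizes $L$ on $\cG_k$, and $G\in\cG_k$ is a minimizer
if and only if it vanishes on $\supp\mu$.
\end{lemma}

\begin{proof}
Since $\deg(G-P)<k$ and $P$ vanishes on $\supp\mu$, we have
$L(G)-L(P)=E_\mu[G(X)]$.
\end{proof}

\begin{remark}\label{strict}
(a) If $m^{(n)}$ is I-realizable, then Theorem~\ref{tools} and
Lemma~\ref{global}, applied in each degree, show that $L>0$ on $\cG_j$ for all
$j\le n$.

\smallskip\noindent
(b) It follows that an I-realizable vector is an interior point of the convex
set of realizable vectors. Indeed, a supporting hyperplane through it would give
a nonzero nonnegative polynomial $f$ with $\deg f\le n$ and $L(f)=0$, and such an
$f$ is a positive multiple of a member of some $\cG_j$. A B-realizable vector is
a boundary point: if $L(P)=0$ with $P\in\cP_n\cup\cP_{n-1}$, then any decrease of
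$m_{\deg P}$ violates \eqref{A}.
\end{remark}

\section{Computing the realizability condition}\label{compute}

To apply Theorem~\ref{inductive}(c) one needs the number $L(P_n^{(m)})$. The
method of \cite[Section~6]{IKLS} is to locate one pair of roots of a minimizer by
rounding a zero of an orthogonal polynomial, and then to pass to degree $n-2$. We
justify it by the classical sign argument for such zeros
\cite[Section~3.3]{Sz}, with no appeal to the truncated Stieltjes problem.

Write $n=2q+e$ with $e\in\{0,1\}$, and assume that
\begin{equation}\label{pos}
 L>0\text{ on }\cG_j\quad\text{for all }j<n.
\end{equation}
By Remark~\ref{strict}(a), this holds when $m^{(n-1)}$ is I-realizable. Since
rescaling $L$ by a positive constant does not change its minimizers, we do not
insist on $L(1)=1$ in the statements of this section.

A member of $\cP_n$ changes sign at each root, and the intervals on which it is
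negative miss $\N$. Hence $\cP_n$ consists of the products
\begin{equation}\label{pairs}
 x^eT_{a_1}\cdots T_{a_q},\qquad a_i\in\N,\quad a_1\ge e,\quad
 a_{i+1}\ge a_i+2 .
\end{equation}
For $n\ge2$ choose a polynomial $V\ne0$ of degree at most $q$ with
\begin{equation}\label{orth}
 L(x^{e+i}V)=0,\qquad 0\le i<q .
\end{equation}
One exists, as these are $q$ homogeneous linear equations in $q+1$ unknowns.

\begin{proposition}\label{onepair}
If $n\ge2$ and \eqref{pos} holds, then $L$ has a minimizer on $\cP_n$ of the form
$T_{\lfloor y\rfloor}Q$, where $y\ge0$ is a root of $V$ and $Q\in\cP_{n-2}$.
\end{proposition}

\begin{proof}
Normalize $L(1)=1$. Among the finitely many minimizers choose one, $P$, with the
largest sum of roots. Write it as in \eqref{pairs}, and let $\mu$ be the measure
of Theorem~\ref{tools}(c). Some $a_i$ is an atom of $\mu$, for otherwise
$x^eT_{a_1+1}\cdots T_{a_q+1}$ would vanish on $\supp\mu$ and, by
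Lemma~\ref{global}, would be a minimizer with a larger sum of roots.

It suffices to show that $V$ has a root in one of the intervals $[a_i,a_i+1)$.
Suppose not. The $q$ closed intervals $[a_i,a_i+1]$ are disjoint, so by placing at
most one root in each gap we obtain a polynomial $S$ of degree less than $q$ which
has the sign of $V(a_i)$ throughout $[a_i,a_i+1]$, for each $i$. Then $x^eSV$ has
degree less than $n$, is $\ge0$ at every root of $P$, and is $>0$ at every $a_i$.
Hence $L(x^eSV)=E_\mu[X^eS(X)V(X)]>0$, contrary to \eqref{orth}.
\end{proof}

Define a polynomial $G_n[L]$ by the following recursion.
\begin{enumerate}
\item Put $G_0[L]=1$ and $G_1[L]=x$.
\item For $n\ge2$, find $V$ from \eqref{orth} and list the integers
 $a=\lfloor y\rfloor$, where $y$ runs over the nonnegative real roots of $V$.
\item For each such $a$ put $L_a(f)=L(T_af)$ and form the candidate
 $T_a\,G_{n-2}[L_a]$.
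\item Let $G_n[L]$ be a candidate on which $L$ is smallest.
\end{enumerate}

\begin{theorem}
If \eqref{pos} holds, then $G_n[L]$ is defined and minimizes $L$ on $\cG_n$. In
particular, in Theorem~\ref{inductive}(c) we have $L(P_n^{(m)})=L(G_n[L])$. The
recursion has at most $\lfloor n/2\rfloor!$ branches.
\end{theorem}

\begin{proof}
The cases $n=0,1$ are clear. For $n\ge2$ each $L_a$ satisfies \eqref{pos} with
$n-2$ in place of $n$. By induction, the candidate for $a$ therefore minimizes $L$
on $T_a\cG_{n-2}\subset\cG_n$. By Proposition~\ref{onepair} and
Lemma~\ref{global}, one of these sets contains a minimizer of $L$ on $\cG_n$.
Finally, step~2 lists at most $q$ integers.
\end{proof}

\begin{remark}
(a) The output is a product $x^eT_{a_1}\cdots T_{a_q}$, $a_1\le\cdots\le a_q$,
which may have repeated roots. To obtain a minimizer in $\cP_n$, replace $a_1$ by
$\max(a_1,e)$ and then, successively, $a_i$ by $\max(a_i,a_{i-1}+2)$. No point is
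lost from the set of roots, so Lemma~\ref{global} applies.

\smallskip\noindent
(b) For $n=2$ the recursion gives $T_{\lfloor m_1\rfloor}$, and hence the
Percus--Yamada condition $m_2-m_1^2\ge\theta(1-\theta)$, with $\theta$ the
fractional part of $m_1$. For $n=3$ it gives $xT_{\lfloor m_2/m_1\rfloor}$. For
$n=4,5$ there are at most two candidates, namely $x^eT_aT_{\lfloor t_a\rfloor}$
with $a$ as in step~2 and $t_a=L(x^{e+1}T_a)/L(x^eT_a)$.
\end{remark}

\section{Realizability on other discrete sets}\label{general}

Let $\M\subset\R$ be infinite and semi-bounded, with no finite accumulation point.
After a translation and possibly a reflection, we may assume that $\min\M=0$. Let
$u(a)$ denote the successor of $a$ in $\M$. Replace $\N$ by $\M$ in all the
definitions, and put $T_a=(x-a)(x-u(a))$.

Theorems~\ref{main}, \ref{tools} and~\ref{inductive} then hold with the same
proofs. The only formula to change is \eqref{descent}, which for large $a\in\M$
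becomes
\[
 0\le L(T_aQ)=L\bigl((x-c)^2Q\bigr)-(s+s')L(Q^+)+ss'L(Q),
\]
where $s=a-c$ and $s'=u(a)-c$ tend to infinity. The proofs of
Theorem~\ref{tools}(b) and~(c) use only that $\M$ is an increasing sequence
tending to infinity.

Section~\ref{compute} carries over as well. There one reads $a+1$ and $a+2$ as
$u(a)$ and $u(u(a))$, the lower bound $e=1$ for $a_1$ as $u(0)$, and
$\lfloor y\rfloor$ as the largest point of $\M$ in $[0,y]$. For instance, when
$m_1>0$ the condition in degree two becomes $m_2-m_1^2\ge(m_1-a)(u(a)-m_1)$, with
$a=\lfloor m_1\rfloor$. This recovers the extension of the criterion given in
\cite[Section~8]{IKLS}.

\end{document}
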